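\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{prob}[definition]{Problem}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{claim}{Claim}
\newcommand{\q}{\mathfrak q}
\newcommand{\qU}{\mathfrak q_{2\frac12}}
\newcommand{\qD}{\mathfrak q_{2\Delta}}
\newcommand{\ap}{\mathfrak{ap}}
\newcommand{\dpp}{\mathfrak{dp}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\addM}{\operatorname{add}(\mathcal M)}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\title{Separating the $Q$-Space Cardinals}
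\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
The cardinals $\q_1$, $\q_2$, $\qU$ and $\q$ are the least sizes of second-countable non-$Q$-spaces that are $T_1$, Hausdorff, Urysohn and metrizable. Banakh and Bazylevych asked whether they can differ. Rodrigues proved that $\ap\leq\q_2$ and that $\ap<\q_2$ is consistent.

We show that $\mathfrak p$, $\dpp$, $\ap$, $\q_1$, $\q_2$, $\qU$ and $\q$ can simultaneously take any uncountable regular values allowed by the known inequalities. In particular, $\ap<\q_1<\q_2<\qU<\q$ is consistent, and so is $\q_1<\ap$. A second model separates $\q_2$ from its $G_\delta$-diagonal variant $\qD$. This determines all ZFC inequalities between two of these eight cardinals.

We also prove in ZFC that $\q_1\leq\addM$.
\end{abstract}

\section{Introduction}

A topological space is a \emph{$Q$-space} if each of its subsets is $F_\sigma$. Asking how small a second-countable non-$Q$-space can be leads to several cardinal characteristics of the continuum, one for each separation axiom. We compare them with each other and with their combinatorial lower bounds. For $\mathfrak p$, $\bb$, $\addM$ and $\covM$, see \cite{Blass}.

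Write $a\perp b$ if $a\cap b$ is finite. A set $D$ \emph{weakly separates} a family $\mathcal A$ from a family $\mathcal B$ if $D\not\perp a$ for all $a\in\mathcal A$ and $D\perp b$ for all $b\in\mathcal B$. The cardinals in question are the following.
\begin{itemize}
\item $\dpp$ is the least size of $\mathcal A\cup\mathcal B\subseteq[\omega]^\omega$, where $a\perp b$ for all $a\in\mathcal A$, $b\in\mathcal B$, and no set weakly separates $\mathcal A$ from $\mathcal B$. Requiring also that $\mathcal A\cup\mathcal B$ be almost disjoint gives $\ap$ \cite{Brendle}.
\item $\q$ is the least size of a set of reals that is not a $Q$-space.
\item $\q_1$, $\q_2$ and $\qU$ are the least sizes of second-countable non-$Q$-spaces that are, respectively, $T_1$, Hausdorff and Urysohn \cite{BB}. Urysohn means that distinct points have disjoint closed neighborhoods.
\item $\qD$ is the least size of a second-countable Hausdorff non-$Q$-space with a $G_\delta$-diagonal \cite{R}.
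\end{itemize}
By work of Brendle \cite{Brendle}, Banakh and Bazylevych \cite{BB} and Rodrigues \cite{R}, we have $\q\leq\bb$ and
\begin{equation}\label{eq:known}
\mathfrak p\leq\dpp\leq\min\{\ap,\q_1\},\qquad
\max\{\ap,\q_1\}\leq\q_2\leq\qD\leq\qU\leq\q.
\end{equation}
Dow's model \cite{Dow} satisfies $\mathfrak p<\dpp$. Brendle obtained models of $\dpp<\ap$ and of $\ap<\q$. Rodrigues strengthened the latter result to $\ap=\omega_1<\q_2=\mathfrak c$ \cite[Theorem~33]{R}. None of these results separates two of the topological cardinals, and the following questions were left open.

\begin{prob}[{\cite[Question 5 and Problem 11(2)--(4)]{BB}}]\label{prob:BB}
Is $\q_2=\q$? Is $\q_1\leq\addM$? Is $\q_1=\q_2$? Can $\q_1<\q$ hold?
\end{prob}

\begin{prob}[{\cite[Problem 34]{R}}]\label{prob:R}
Does ZFC prove any of $\q_1\leq\ap$, $\ap\leq\q_1$, $\qD=\qU$, $\qD=\q_2$?
\end{prob}

We answer all of them. Our main result is the following.

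\begin{thm}\label{thm:main}
Assume GCH. Let $\mu_0,\mu_1,\mu_2,\kappa_1,\kappa_2,\kappa_3,\lambda$ be uncountable regular cardinals with
\[
\mu_0\leq\mu_1\leq\min\{\mu_2,\kappa_1\},\qquad \max\{\mu_2,\kappa_1\}\leq\kappa_2\leq\kappa_3\leq\lambda.
\]
Then some ccc forcing extension satisfies
\[
\mathfrak p=\mu_0,\quad\dpp=\mu_1,\quad\ap=\mu_2,\quad\q_1=\kappa_1,\quad
\q_2=\qD=\kappa_2,\quad\qU=\kappa_3,\quad\q=\mathfrak c=\lambda.
\]
\end{thm}

The one remaining pair needs a different construction.

\begin{thm}\label{thm:delta}
Assume GCH. Some ccc forcing extension satisfies $\q_2\leq\omega_2<\qD=\mathfrak c=\omega_3$.
\end{thm}

We iterate Laver-type posets of the kind used in \cite{Dow,Brendle,R}. Their rank analysis goes back to Baumgartner and Dordal \cite{BD}; see also \cite{BH}. The coding of spaces in Lemma~\ref{lem:coding} extends the one in \cite{R}, and intertwined families are due to Brendle. The main new tools are two ways of amalgamating conditions, in Sections~\ref{sec:diagrams} and~\ref{sec:delta}, which keep spaces built from Cohen reals from becoming $Q$-spaces.

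\subsection*{Summary of results}
\begin{itemize}
\item The list \eqref{eq:known} is complete. If $\mathfrak x,\mathfrak y$ are among its eight cardinals and $\mathfrak x\leq\mathfrak y$ does not follow from it, then $\mathfrak y<\mathfrak x$ is consistent (Theorems~\ref{thm:main} and~\ref{thm:delta}). Thus every part of Problem~\ref{prob:R} has a negative answer.
\item The consistency of $\ap<\q_2$ improves to that of $\ap<\q_1<\q_2<\qU<\q$. This settles three parts of Problem~\ref{prob:BB}.
\item ZFC proves $\q_1\leq\addM$ (Theorem~\ref{thm:add}), which settles the fourth.
\end{itemize}

\section{On second-countable spaces and compact sets}

Let $T=3^{<\omega}$. For a set $K$ of infinite sequences, put $K|n=\{x|n:x\in K\}$ and $\widehat K=\bigcup_nK|n$. For $s\in T$, let $[s]=\{x\in3^\omega:s\subseteq x\}$.

\begin{definition}
Let $\K=(K_\zeta)_\zeta$ be an indexed family of compact subsets of $3^\omega$, and let $k\geq1$. We call $\K$ \emph{$k$-separated} if for all $\zeta\neq\zeta'$ there is $n$ such that no sequence $\zeta=\zeta_0,\dots,\zeta_k=\zeta'$ satisfies
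\[
K_{\zeta_l}|n\cap K_{\zeta_{l+1}}|n\neq\emptyset\qquad(l<k).
\]
For $A\subseteq3^\omega$, a \emph{separator} for $(A,\K)$ is a set $D\subseteq T$ that contains infinitely many initial segments of each $a\in A$ and satisfies $D\perp\widehat{K_\zeta}$ for all $\zeta$.
\end{definition}

So $1$-separated means pairwise disjoint, and $(k+1)$-separated implies $k$-separated. We use the following fact from \cite[Lemma~13]{R}:
\begin{equation}\label{eq:collapse}
\text{in any space, an $F_{\sigma\delta}$ set of size less than $\bb$ is $F_\sigma$.}
\end{equation}

\begin{lemma}\label{lem:coding}
Let $X$ be a second-countable $T_1$ space with $|X|<\bb$. There are compact sets $K_x\subseteq3^\omega$ and points $a_x\in K_x\setminus\bigcup_{y\neq x}K_y$, for $x\in X$, such that $S\subseteq X$ is $F_\sigma$ whenever $(\{a_x:x\in S\},(K_y)_{y\notin S})$ has a separator. If $X$ is Hausdorff, Urysohn or zero-dimensional, then $(K_x)_{x\in X}$ can be taken $1$-, $2$- or $3$-separated, respectively.
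\end{lemma}

\begin{proof}
Given closed covers $(C_n^0,C_n^1,C_n^2)$ of $X$, $n<\omega$, put
\[
K_x=\{z\in3^\omega:\forall n\ x\in C_n^{z(n)}\},\qquad a_x(n)=\min\{i:x\in C_n^i\}.
\]
For $s\in T$, the set $\{x:s\in\widehat{K_x}\}=\bigcap_{n<|s|}C_n^{s(n)}$ is closed. If $D$ is a separator as in the statement, then $S=\{x:D\not\perp\widehat{K_x}\}$. Hence $S$ is $F_{\sigma\delta}$, and \eqref{eq:collapse} applies.

Fix a countable base containing $\emptyset$. In the $T_1$ and Hausdorff cases, list the covers $(X\setminus U,X\setminus V,\emptyset)$, where $U,V$ are disjoint basic sets. If $y\in U$ and $x\notin U$, the pair $(U,\emptyset)$ shows that $a_x\notin K_y$. If $x\in U$ and $y\in V$, the pair $(U,V)$ shows that $K_x\cap K_y=\emptyset$.

In the Urysohn case, list the covers $(\overline U,X\setminus(U\cup V),\overline V)$ with $\overline U\cap\overline V=\emptyset$. If $x\in U$ and $y\in V$, the corresponding coordinate is constantly $0$ on $K_x$ and constantly $2$ on $K_y$, and no $K_z$ takes both values there. So the family is $2$-separated.

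In the zero-dimensional case, use $(U,X\setminus U,\emptyset)$ for $U$ in a countable clopen base. The $K_x$ are then distinct singletons.
\end{proof}

All our non-$Q$-spaces have the following form. Let $Z$ be a countable product of finite sets, let $E\subseteq Z^2$ be closed, and put $E_n=\{(x|n,y|n):(x,y)\in E\}$. Suppose that $A,B\subseteq Z$ and $(A\times B)\cap E=\emptyset$. Let $X(E,A,B)$ be the disjoint union of $A$ and $B$, with basic neighborhoods
\begin{align*}
U_n(a)&=\{a'\in A:a'|n=a|n\},\\
U_n(b)&=\{b'\in B:b'|n=b|n\}\cup\{a\in A:(a|n,b|n)\in E_n\}.
\end{align*}
These sets decrease with $n$, and $z\in U_n(y)$ implies $U_n(z)\subseteq U_n(y)$. Since $E$ is closed, they form a countable base for a $T_1$ topology. If $X(E,A,B)$ is a $Q$-space, then $A$ is an increasing union of closed sets $A_m$, and so
\begin{equation}\label{eq:star}
A=\bigcup_mA_m,\qquad \forall m\ \forall b\in B\ \exists n\ \forall a\in A_m\ \ (a|n,b|n)\notin E_n.
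\end{equation}

\section{On $\q_1$ and $\addM$}

Brendle proved that $\ap\leq\addM$ \cite{Brendle}. Our proof for $\q_1$ uses the idea behind Sierpi\'nski's argument that a well-ordering of the reals is not measurable.

\begin{thm}\label{thm:add}
In ZFC, $\q_1\leq\addM$.
\end{thm}

\begin{proof}
We use two standard facts \cite[Section~5]{Blass}. First, $\addM=\min\{\bb,\covM\}$. Second, $\kappa=\covM$ is the least size of a family $\{f_\alpha:\alpha<\kappa\}\subseteq\omega^\omega$ such that no function agrees infinitely often with every $f_\alpha$. Fix such a family. As $\q_1\leq\bb$, it suffices to refute $\kappa<\q_1$.

Assume $\kappa<\q_1$. After finite changes, all $f_\alpha$ lie strictly below a single $g\geq2$. Partition $\omega$ into sets $I_n$ of size $2^{n+2}$. Put $W_n=\prod_{i\in I_n}g(i)$ and $F_\alpha(n)=f_\alpha|I_n$. By the minimality of $\kappa$, some $G_\alpha\in\prod_nW_n$ agrees infinitely often with each $F_\beta$, $\beta\leq\alpha$. Let
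\[
A=\{(F_\alpha,G_\alpha):\alpha<\kappa\}\subseteq Z=\prod_n(W_n\times W_n).
\]
Say that $(F,G)$ and $(F',G')$ \emph{match at $n$} if $F(n)=G'(n)$ or $G(n)=F'(n)$. Any two points of $A$, equal or not, match infinitely often.

For each $m$, apply \eqref{eq:star} with $B=A$ to the closed relation ``match at no $n\geq m$''. We obtain an increasing union $A=\bigcup_jA_{m,j}$ and numbers $N_y(m,j)$ such that $y\in A$ matches every $x\in A_{m,j}$ somewhere in $[m,N_y(m,j))$. Put $j_x(m)=\min\{j:x\in A_{m,j}\}$. Since $\kappa<\bb$, the set $A$ is a union of countably many nonempty sets $C$ on each of which the functions $j_x$ and $N_x$ are pointwise bounded. Thus, for each such $C$ and each $m$, there is $N$ such that any two points of $C$ match in $[m,N)$.

Fix such $C,m,N$. For $x=(F,G)$ and $y=(F',G')$ in the finite set $C|N$, let $P(x,y)=1$ if $F(n)=G'(n)$ for some $n\in[m,N)$, and $P(x,y)=0$ otherwise. Then $P(x,y)+P(y,x)\geq1$, so $\sum_{x,y}\nu(x)\nu(y)P(x,y)\geq\frac12$ for every probability vector $\nu$. By the minimax theorem, there is a probability vector $\mu$ with $\sum_y\mu(y)P(x,y)\geq\frac12$ for all $x$. For $n\in[m,N)$, put
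\[
S(n)=\{w\in W_n:\mu\{(F',G'):G'(n)=w\}\geq2^{-n-2}\}.
\]
Then $|S(n)|\leq|I_n|$, and each $(F,G)\in C$ has $F(n)\in S(n)$ for some $n\in[m,N)$.

Do this on consecutive intervals $[m,N)$ covering $\omega$, treating each $C$ infinitely often. Then, for each $\alpha$, we have $F_\alpha(n)\in S(n)$ infinitely often. Choose $h\in\omega^\omega$ which, for each $n$, agrees with every member of $S(n)$ at some point of $I_n$. It agrees infinitely often with every $f_\alpha$, a contradiction.
\end{proof}

\section{A model with prescribed values}

We write $q\leq p$ when $q$ is stronger than $p$. Elementary submodels are taken in a sufficiently large $H(\theta)$.

\subsection{Forcing blocks}

Ideals are on $T$, are proper, and contain the finite sets. For an ideal $\I$, the poset $\LL(\I)$ consists of pairs $(\sigma,h)$ with \emph{stem} $\sigma\in T^{<\omega}$ and $h:T^{<\omega}\to\I$. Such a pair \emph{allows} $\tau$ if $\sigma\subseteq\tau$ and $\tau(n)\notin h(\tau|n)$ for $|\sigma|\leq n<|\tau|$. We let $(\tau,g)\leq(\sigma,h)$ if $(\sigma,h)$ allows $\tau$ and $g\supseteq h$ pointwise.

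Finitely many conditions with the same stem have a common extension with that stem, so $\LL(\I)$ is $\sigma$-centered. By density, the range of the generic sequence has finite intersection with every member of $\I$ and infinite intersection with every other ground-model subset of $T$. The lengths of its terms form a dominating real.

Given $\Sigma\subseteq T^{<\omega}$, assign \emph{rank} $0$ to the members of $\Sigma$. Recursively, any other $\tau$ has as its rank the least $\rho$ for which $\{t:\tau^\frown t\text{ has rank}<\rho\}\notin\I$. If $\Sigma$ is the set of stems of a dense set, every $\tau$ has a rank. Otherwise, putting $h(\nu)=\{t:\nu^\frown t\text{ has a rank}\}$ for rankless $\nu$ would give a condition that allows only rankless sequences.

For $Y\subseteq T$, let $Y'$ be the compact set of $x\in3^\omega$ all of whose initial segments have extensions in $Y$. Then $(Y\cup Z)'=Y'\cup Z'$, and $Y'\cap[s]=\emptyset$ exactly when $Y$ has finitely many nodes above $s$. Besides ideals given by generators, we use
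\begin{gather*}
\mathcal A^\perp=\{Y:\forall a\in\mathcal A\ Y\perp a\},\qquad
\I_A=\{Y:Y'\cap A=\emptyset\},\\
\I(\K)=\{Y:Y'\text{ is covered by finitely many members of }\K\}.
\end{gather*}
If $A\neq\emptyset$ misses every member of $\K$, then both $\LL(\I_A)$ and $\LL(\I(\K))$ add a separator for $(A,\K)$.

Our iterations have finite support, and each iterand is Cohen forcing or some $\LL(\I)$. A Cohen condition is a finite partial function on $\omega$ and is its own stem. We work only with the dense set of conditions $p$ whose stems are check names. The \emph{trace} $\sigma_p$ assigns to each coordinate in the support of $p$ its stem. If the traces of finitely many conditions are compatible functions, then the conditions have a common extension whose trace is the union of their traces.

\subsection{Intertwined pairs}

Fix an uncountable regular $\kappa$ and sequences $(b_\alpha)_{\alpha<\kappa}$, $(c_\alpha)_{\alpha<\kappa}$ in $[\omega]^\omega$. ``Almost all'' means all but fewer than $\kappa$. Call $D\subseteq\omega$ \emph{small} if $D\perp c_\alpha$ for almost all $\alpha$. The following is Brendle's notion without the almost disjointness requirement.

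\begin{definition}
The pair of sequences is \emph{$\kappa$-intertwined} if every $D$ such that $D\perp b_\beta$ for $\kappa$ many $\beta$ is small. Such a pair has
\begin{itemize}
\item \emph{type $0$} if the $b_\alpha$ are coinfinite and $\subseteq^*$-increasing, and all $c_\alpha=\omega$;
\item \emph{type $1$} if the $b_\alpha$ are $\subseteq^*$-increasing and $b_\alpha\perp c_\beta$ for all $\alpha,\beta$;
\item \emph{type $2$} if all the listed sets are pairwise almost disjoint.
\end{itemize}
\end{definition}

Pairs of these types witness $\mathfrak p\leq\kappa$, $\dpp\leq\kappa$ and $\ap\leq\kappa$, respectively. We add them by variants of Hechler's posets \cite{Hechler}.

\begin{lemma}\label{lem:addpair}
For each type, a ccc poset of size $\kappa$ with an absolute definition adds a $\kappa$-intertwined pair of that type.
\end{lemma}

\begin{proof}
A condition $p$ specifies a finite $F_p\subseteq\kappa$, a number $n_p$, and the sets $b_\alpha\cap n_p$ and $c_\alpha\cap n_p$ for $\alpha\in F_p$. In type $0$ the $c_\alpha$ are omitted. In an extension of $p$, each new integer must belong to a \emph{permitted} collection of the sets indexed in $F_p$. The empty collection is always permitted. In type $0$, so are the collections $\{b_\alpha:\alpha\in F\}$ for final segments $F$ of $F_p$. Type $1$ permits these and the singletons $\{c_\alpha\}$. Type $2$ permits all singletons. The $\Delta$-system lemma gives the ccc, and by density only intertwinedness needs proof.

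Given $\dot D$, fix maximal antichains deciding each statement $\ell\in\dot D$, and let $I$ be the countable set of indices they use. Suppose that $\beta>\sup I$, $\beta\in F_p$ and $p\Vdash\dot D\cap b_\beta\subseteq n_p$. Let $U$ be empty in type $0$, $\bigcup_{\alpha\in F_p\cap I}c_\alpha$ in type $1$, and $\bigcup_{\alpha\in F_p\cap I}(b_\alpha\cup c_\alpha)$ in type $2$. As $U$ is small, it is enough to show that $p\Vdash\dot D\setminus n_p\subseteq U$.

Otherwise, some $q\leq p$ puts an integer $\ell\in[n_p,n_q)$ outside $U$ and extends a member $q_0$ of our antichains that forces $\ell\in\dot D$. Since $\beta>\sup I$, we can alter $q$ at $\ell$, only on indices outside $I$, so that $\ell\in b_\beta$ and the collection at $\ell$ is permitted for $F_p$. The result extends both $p$ and $q_0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:Z}
Let a $\kappa$-intertwined pair be given, and assume one of the following:
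\begin{enumerate}[label=(\alph*)]
\item $\I$ has fewer than $\kappa$ generators;
\item $\I$ is generated by an almost disjoint family, and the pair has type $0$ or $1$;
\item $\I=\mathcal A^\perp$, and either $|\mathcal A|<\kappa$ or the pair has type $0$;
\item $\I=\I_A$, or $\I=\I(\K)$ with $\K$ pairwise disjoint.
\end{enumerate}
Let $D_t\subseteq\omega$ for $t\in T$, and put $Z(u)=\{t:D_t\cap u\neq\emptyset\}$. Suppose that $Z(u)\in\I$ for all finite $u$, and that $Z(b_\beta)\in\I$ for $\kappa$ many $\beta$. Then $Z(c_\alpha)\in\I$ for almost all $\alpha$.
\end{lemma}

\begin{proof}
Consider only $\beta$ with $Z_\beta=Z(b_\beta)\in\I$. Call $Y\subseteq T$ \emph{avoided} if it is disjoint from $\kappa$ many $Z_\beta$. In that case $D=\bigcup_{t\in Y}D_t$ is small, and $Z(c)\cap Y\subseteq Z(c\cap D)$ for every $c$. Hence, for almost all $\alpha$,
\begin{equation}\label{eq:avoid}
\text{each $c\subseteq c_\alpha$ has a finite subset $u$ with $Z(c)\cap Y\subseteq Z(u)$.}
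\end{equation}

In case (a), a single $Z\in\I$ contains $\kappa$ many $Z_\beta$. Apply \eqref{eq:avoid} to $Y=T\setminus Z$.

In case (b), almost cover each $Z_\beta$ by finitely many generators, and thin out so that these finite sets form a $\Delta$-system. Let $R$ be the union of its root. For $\beta<\gamma$,
\[
Z_\beta\subseteq(Z_\beta\cap Z_\gamma)\cup Z(b_\beta\setminus b_\gamma)\subseteq^*R\cup Z(b_\beta\setminus b_\gamma).
\]
As $b_\beta\setminus b_\gamma$ is finite, there are only countably many possible bounds. So again one member of $\I$ contains $\kappa$ many $Z_\beta$.

In case (c), each $a\in\mathcal A$ has a cofinite avoided subset, so $Z(c_\alpha)\perp a$ for almost all $\alpha$. If $|\mathcal A|<\kappa$, use regularity. In type $0$, the set $Z(c_\alpha)$ does not depend on $\alpha$.

In case (d), after thinning out there is $A_0\subseteq3^\omega$ such that each point of $A_0$ lies in at most one $Z_\beta'$, and $Y'\cap A_0=\emptyset$ implies $Y\in\I$. For $\I_A$ take $A_0=A$. For $\I(\K)$, make the finite covers of the $Z_\beta'$ a $\Delta$-system and take the complement of the union of its root.

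Put $L=\{\ell:Z(\{\ell\})'\cap A_0\neq\emptyset\}$. Each $\ell\in L$ belongs to at most one of the remaining $b_\beta$, so $L$ is small. Each $x\in A_0$ has an initial segment $s$ whose cone $\{t:s\subseteq t\}$ is avoided. For almost all $\alpha$, we have $c_\alpha\perp L$ and \eqref{eq:avoid} holds for all the countably many avoided cones. Taking $c=c_\alpha\setminus L$ gives $Z(c_\alpha\setminus L)'\cap A_0=\emptyset$. Thus $Z(c_\alpha)=Z(c_\alpha\setminus L)\cup Z(c_\alpha\cap L)\in\I$.
\end{proof}

\begin{proposition}\label{prop:intertwined}
A $\kappa$-intertwined pair remains $\kappa$-intertwined after a finite-support iteration of Cohen forcing and posets $\LL(\I)$ with $\I$ as in Lemma~\ref{lem:Z}.
\end{proposition}

\begin{proof}
First consider one poset $\LL(\I)$. Let $p$ force that $\dot D\perp b_\beta$ for $\kappa$ many $\beta$. After removing a fixed finite set from $\dot D$, we have $\kappa$ many conditions $p_\beta=(\sigma,h_\beta)\leq p$ forcing $\dot D\cap b_\beta=\emptyset$. Let $\Theta$ be the set of sequences allowed by $\kappa$ many $p_\beta$. Discarding fewer than $\kappa$ indices, we may assume that every $p_\beta$ allows only members of $\Theta$. Let $q$ be any one of them. We show that $q$ forces $\dot D$ to be small. Put
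\[
D_\tau=\{\ell:\text{no condition with stem $\tau$ forces }\ell\notin\dot D\}.
\]
If $p_\beta$ allows $\tau$, then $D_\tau\cap b_\beta=\emptyset$. So $D_\tau$ is small for $\tau\in\Theta$. For such $\tau$, Lemma~\ref{lem:Z} applies to the sets $D_{\tau^\frown t}\setminus D_\tau$. Indeed, $Z(b_\beta)\subseteq h_\beta(\tau)$ if $p_\beta$ allows $\tau$, and $Z(\{\ell\})\subseteq g(\tau)$ if $(\tau,g)\Vdash\ell\notin\dot D$. Consequently, for almost all $\alpha$ and all $\tau\in\Theta$,
\[
D_\tau\perp c_\alpha\quad\text{and}\quad g_\alpha(\tau)=\{t:D_{\tau^\frown t}\cap c_\alpha\not\subseteq D_\tau\}\in\I.
\]
Fix such an $\alpha$ and $(\tau,h)\leq q$. Enlarge $h$ by $g_\alpha$ on $\Theta$. Every $\nu$ allowed by the new condition satisfies $D_\nu\cap c_\alpha\subseteq D_\tau$. If a condition with stem $\nu$ forces $\ell\in\dot D$, then $\ell\in D_\nu$. Hence the new condition forces $\dot D\cap c_\alpha\subseteq D_\tau$. By density, $q\Vdash\dot D\perp c_\alpha$.

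For Cohen forcing, one condition in the generic filter forces $\dot D\cap b_\beta\subseteq m$ for a fixed $m$ and $\kappa$ many $\beta$. The integers that it does not force out of $\dot D$ form a small set.

Limit stages of uncountable cofinality add no reals. At a limit of countable cofinality, there are $m$ and an earlier stage $\xi$ such that, for $\kappa$ many $\beta$, a condition in $G_\xi$ forces $\dot D\cap b_\beta\subseteq m$. In $V[G_\xi]$, the integers that the quotient does not force out of $\dot D$ form a small set, by the induction hypothesis.
\end{proof}

\subsection{Diagrams of conditions}\label{sec:diagrams}

Fix uncountable regular $\kappa\leq\lambda$ and $k\geq1$, and put $d=2k$. Consider an iteration whose first $\lambda$ iterands add Cohen reals $g_\alpha\in\omega^\omega$, and put $x_\alpha(n)=\min\{g_\alpha(n),d\}$. Assume that every later iterand is \emph{$(\kappa,k)$-tame}. This means that it is $\LL(\I)$ and that one of the following is forced:
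\begin{enumerate}[label=(T\arabic*)]
\item $\I$ has fewer than $\kappa$ generators;
\item $k=1$ and $\I$ is generated by an almost disjoint family;
\item $\I=\mathcal A^\perp$ with $|\mathcal A|<\kappa$;
\item $\I=\I_A$ with $|A|<\kappa$;
\item $\I=\I(\K)$, where $\K$ has size less than $\kappa$ or is $k$-separated.
\end{enumerate}
The families here are given by names indexed by ground-model cardinals.

We want to treat two of the Cohen reals as if they differed by at most $1$ everywhere. No generic filter does this, but large families of conditions can imitate it through any finite number of steps.

\begin{definition}
For a finite set $\Gamma$, a \emph{$\Gamma$-system} is a family $(p_i,e_i)_{i\in I}$, $I\in[\kappa]^\kappa$, of conditions $p_i$ and injections $e_i:\Gamma\to\kappa$ such that:
\begin{itemize}
\item the supports form a $\Delta$-system, and the traces have the same restriction to its root, called the \emph{root trace};
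\item the range of $e_i$ lies in the support of $p_i$ and outside the root;
\item for $\gamma\in\Gamma$, the finite partial function $u_\gamma=\min\{\sigma_{p_i}(e_i(\gamma)),d\}$, called the \emph{pattern} at $\gamma$, does not depend on $i$.
\end{itemize}
A \emph{diagram} consists of a finite graph $\Gamma$, a partition $\Gamma=\bigcup_v\Gamma_v$, and a $\Gamma_v$-system $(p_i^v,e_i^v)_i$ for each $v$, such that:
\begin{enumerate}[label=(D\arabic*)]
\item distinct vertices of the same $\Gamma_v$ have distance at least $d$ in $\Gamma$;
\item the root traces are compatible functions;
\item $|u_\gamma(n)-u_{\gamma'}(n)|\leq\operatorname{dist}(\gamma,\gamma')$ whenever both values are defined.
\end{enumerate}
A \emph{refinement} is a diagram on the same partitioned graph, obtained by shrinking index sets and strengthening conditions.
\end{definition}

Every diagram can be \emph{realized}: we can choose one condition from each system so that the traces are compatible, and these conditions have a common extension. We will prove the following statement for all $\delta\geq\lambda$ up to the length of the iteration.
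\begin{quote}
$\Ext(\delta)$: given a diagram in $\PP_\delta$, one of its systems $w$, and dense open sets $\mathcal D_i\subseteq\PP_\delta$, there is a refinement in which the $i$-th condition of $w$ lies in $\mathcal D_i$ for every remaining $i$.
\end{quote}
Say that a system forces a statement, possibly depending on $i$, if each of its conditions forces the corresponding instance. Under $\Ext(\delta)$ we can refine so that a chosen system \emph{decides}, with a value independent of $i$, any names for elements of a fixed set of size less than $\kappa$. If the name itself is independent of $i$, realization shows that all systems deciding it give the same value. Thus a sentence independent of $i$ that is forced by one system can be \emph{transferred} to all systems.

We also need a way to enlarge diagrams. Write $W$ for the system $w$ and $R$ for the collection of the other systems. Take a finite tree whose vertices are labeled alternately $W$ and $R$. Place a copy of $\Gamma_w$ or of $\Gamma\setminus\Gamma_w$, with its systems, at each vertex. Join neighboring copies as in $\Gamma$. The natural map to $\Gamma$ does not increase distances, so the result is a diagram.

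If some $R$-vertices have mutual distance at least $d$ in the tree, we may \emph{merge} their copies of a system $v$ into one system. To do so, choose $\kappa$ many disjoint tuples of distinct indices, with one entry for each copy. For each tuple, take a common extension whose trace is the union of the traces. Conditions (D1)--(D3) still hold. Any refinement of the enlarged diagram yields, at each edge of the tree, a refinement of the original diagram.

\begin{lemma}\label{lem:step}
Assume $\Ext(\xi)$, and let $\LL(\dot\I)$ be the iterand at $\xi$. Suppose that, in a diagram in $\PP_\xi$, system $w$ forces $\dot Y_i\notin\dot\I$ and each system $v\neq w$ forces $\dot Z_i^v\in\dot\I$. Then there are $t\in T$ and a refinement in which $w$ forces $t\in\dot Y_i$ and each $v\neq w$ forces $t\notin\dot Z_i^v$.
\end{lemma}

\begin{proof}
We refine repeatedly without changing notation.

\emph{Case (T1).} Let each $v\neq w$ decide a finite set and finitely many generators that cover $\dot Z_i^v$. Let $\dot Z$ name the union of all these sets. Let $w$ decide some $t\in\dot Y_i\setminus\dot Z$, and transfer $t\notin\dot Z$.

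\emph{Case (T2).} Here $d=2$. Arrange that each $\dot Z_i^v$ is almost covered by the generators indexed by a finite set $F_i^v$, and that $(F_i^v)_i$ is a $\Delta$-system for each $v$. Let $\dot Z$ name the union of the generators indexed in the roots. Let $m$ be the number of systems in $R$. Enlarge along a star with center $W$ and $m+1$ leaves, and merge all copies of each $v\neq w$.

Each merged system carries $m+1$ sets $\dot Z_i^v$, whose pairwise intersections are almost contained in $\dot Z$. Let the merged systems decide a finite $u\subseteq T$ such that all these intersections lie in $\dot Z\cup u$. Let $w$ decide some $t\in\dot Y_i\setminus(\dot Z\cup u)$, and transfer $t\notin\dot Z$. Now let each merged system decide which of its sets contain $t$. At most one does. So at some leaf no set contains $t$, and the edge to this leaf gives the refinement.

\emph{Case (T3).} Let $w$ decide the index of some $\dot a\in\dot{\mathcal A}$ with $\dot Y_i\not\perp\dot a$. Let the other systems decide the finite sets $\dot Z_i^v\cap\dot a$. Let $w$ decide some $t\in\dot Y_i\cap\dot a$ outside these sets, and transfer $t\in\dot a$.

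In the last two cases it suffices to find $s\in T$ such that $w$ forces $\dot Y_i'\cap[s]\neq\emptyset$ and each $v\neq w$ forces $(\dot Z_i^v)'\cap[s]=\emptyset$. The other systems can then decide the finite parts of $\dot Z_i^v$ above $s$, and $w$ can decide a different node of $\dot Y_i$ above $s$.

\emph{Case (T4).} Let $w$ decide the index of some $\dot a\in\dot A\cap\dot Y_i'$. Let the other systems decide a common $n$ with $[\dot a|n]\cap(\dot Z_i^v)'=\emptyset$. Then let all systems decide $s=\dot a|n$.

\emph{Case (T5).} Arrange that $(\dot Z_i^v)'\subseteq\bigcup_{\zeta\in F_i^v}\dot K_\zeta$, where $(F_i^v)_i$ is a $\Delta$-system of finite sets of equal size. Let $\dot K$ name the union of the sets indexed in the roots. Choose names $\dot z_i$ for points of $\dot Y_i'\setminus\dot K$. Let $w$ decide an initial segment $s$ of $\dot z_i$ with $[s]\cap\dot K=\emptyset$, and transfer the latter statement. If $|\K|<\kappa$, the $F_i^v$ equal their roots and we are done. Otherwise, apply the next claim to each $v$ and each position in $F_i^v$ outside the root, and take the longest node obtained.

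\begin{claim}
Let $v\neq w$, and let $\zeta_i$ be distinct indices attached to the conditions of $v$. There are $s$ and a refinement in which $w$ forces $s\subseteq\dot z_i$ and $v$ forces $[s]\cap\dot K_{\zeta_i}=\emptyset$.
\end{claim}

To prove it, enlarge along the path $R_0,W_1,R_1,\dots,W_k,R_k$. Its ends have distance $2k=d$, so we can merge their copies of $v$. Each merged condition carries two distinct indices $\zeta_i,\zeta_{i'}$. Let the merged system decide a level $n$ witnessing $k$-separation for these two indices. Then let $W_l$ decide $\dot z_i|n=s_l$, and let the copy of $v$ at $R_l$ decide $\dot K_{\zeta_i}|n=c_l$. If $s_l\in c_{l-1}\cap c_l$ for all $1\leq l\leq k$, a realization forces the existence of a chain forbidden at level $n$. So $s_l\notin c_{l-1}$ or $s_l\notin c_l$ for some $l$. The corresponding edge proves the claim.
\end{proof}

\begin{lemma}\label{lem:ext}
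$\Ext(\delta)$ holds for all $\delta\geq\lambda$ up to the length of the iteration.
\end{lemma}

\begin{proof}
\emph{Base case $\delta=\lambda$.} Choose $N$ above the domains of all patterns. For $n<N$, extend the patterns to all vertices by
\[
\gamma\longmapsto\min\bigl(\{d\}\cup\{u_{\gamma'}(n)+\operatorname{dist}(\gamma,\gamma'):u_{\gamma'}(n)\text{ is defined}\}\bigr).
\]
This preserves (D3). Strengthen all conditions accordingly. Discard finitely many conditions of $w$ and add all root traces to the rest. Extend them into the $\mathcal D_i$ and thin out to a system. If a stem in another system's root has been lengthened, copy the new stem to that system. The new pattern values lie on $\Gamma_w$ at integers $n\geq N$, so (D3) follows from (D1).

\emph{Limit case.} Choose $\xi\in[\lambda,\delta)$ above all roots. Apply $\Ext(\xi)$ to the restricted diagram so that the $i$-th condition of $w$ extends $r_i|\xi$ for some $r_i\leq p_i^w$ in $\mathcal D_i$. Attach the tail of $r_i$ and thin out. In the other systems, attach the old tails. Only the root of $w$ can meet $[\xi,\delta)$, so we have a diagram.

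\emph{Successor case $\delta=\xi+1$.} We may assume that $\xi$ lies in every root and that $p_i^v(\xi)=(\sigma,\dot h_i^v)$ for one $\sigma$. In $V^{\PP_\xi}$, the set $\mathcal D_i$ induces a dense subset of $\LL(\I)$. Let $\dot\rho_i$ name the associated rank function. Let $R$ consist of the systems $v\neq w$, restricted to $\xi$. Call $(q,R',\tau,\rho)$ \emph{good for $i$} if:
\begin{itemize}
\item $R'$ consists of systems obtained from those of $R$ by shrinking and strengthening, and they force that the corresponding $p_j^v(\xi)$ allow $\tau$;
\item $q\leq p_i^w|\xi$ forces that $p_i^w(\xi)$ allows $\tau$ and that $\dot\rho_i(\tau)=\rho$;
\item (D2) and (D3) hold for $R'$ together with the whole trace of $q$ and the patterns of $(q,e_i^w)$.
\end{itemize}
By $\Ext(\xi)$, there are good quadruples with $\tau=\sigma$ for $\kappa$ many $i$.

Let $M$ be a countable elementary submodel containing the iteration and the diagram. In any good quadruple, $R'$ can be replaced by a member of $M$. Indeed, by elementarity some $R''\in M$ satisfies the first clause, has the same patterns as $R'$, and has root traces compatible with each other and with $\sigma_q|M$. Its roots lie in $M$, so they are compatible with all of $\sigma_q$.

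For each of our $\kappa$ many $i$, choose a good quadruple $(q_i,R_i,\tau_i,\rho_i)$ with least $\rho_i$ and with $R_i\in M$. Thin out so that $R_i=R'$ and $\tau_i=\tau$ are constant, $(q_i,e_i^w)_i$ is a system, and the $\rho_i$ are all zero or all positive. We now have a diagram in $\PP_\xi$.

Suppose that the $\rho_i$ are positive. Apply Lemma~\ref{lem:step} to
\[
\dot Y_i=\{t:\dot\rho_i(\tau^\frown t)<\rho_i\}\setminus\dot h_i^w(\tau),\qquad \dot Z_j^v=\dot h_j^v(\tau).
\]
For the resulting $t$, refine so that each condition of $w$ determines its own value of $\dot\rho_i(\tau^\frown t)$. All but finitely many of these conditions give good quadruples of smaller rank, a contradiction.

So all $\rho_i=0$. By $\Ext(\xi)$ we may assume that $q_i\leq r_i|\xi$, where $r_i\in\mathcal D_i$ and $r_i(\xi)=(\tau,\dot g_i)$. At coordinate $\xi$, attach $(\tau,\dot g_i\cup\dot h_i^w)$, with pointwise union, in system $w$. Attach $(\tau,\dot h_j^v)$ in the other systems. This is the required refinement.
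\end{proof}

\begin{proposition}\label{prop:space}
The iteration forces $\q_1\leq\kappa$ if $k=1$, $\qD\leq\kappa$ if $k=2$, and $\qU\leq\kappa$ if $k=3$.
\end{proposition}

\begin{proof}
On $\{0,\dots,d\}^\omega$, let $E=\{(x,y):\forall n\ |x(n)-y(n)|\leq1\}$. Let $A$ and $B$ consist of the $x_\alpha$ with even and odd $\alpha<\kappa$, respectively. By genericity, any two of these reals differ by $d$ somewhere. So $X=X(E,A,B)$ is defined.

At coordinate $n$, points of $U_{n+1}(y)$ differ from $y$ by at most $1$, and points of its closure differ from $y$ by at most $2$. Hence, for $d\geq4$, the space is Hausdorff and its diagonal is $\bigcap_n\bigcup_yU_n(y)^2$. For $d=6$ it is Urysohn.

Suppose that $p$ forces \eqref{eq:star} for sets $\dot A_m$. For even $\alpha$, choose $p_\alpha\leq p$ with $\alpha$ in its support that forces $x_\alpha$ into some $\dot A_m$. Thin out to a system on one vertex, marked by $\alpha$, with fixed $m$ and pattern $u$. Fix one member $p_{\alpha_0}$. For odd $\beta$ outside its support, add to $p_{\alpha_0}$ the stem $u$ at $\beta$. This is a second system on one vertex. Joining the two vertices by an edge gives a diagram.

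Let the second system decide a number $n$ witnessing \eqref{eq:star} for $m$ and $x_\beta$. Refine so that both patterns are defined on all integers below $n$. By (D3), a realization forces $x_\alpha\in\dot A_m$ and $(x_\alpha|n,x_\beta|n)\in E_n$. This contradicts the choice of $n$, so $X$ is not a $Q$-space.
\end{proof}

\subsection{The iteration and final model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First force with the product of the three posets from Lemma~\ref{lem:addpair}, adding a $\mu_j$-intertwined pair of type $j$ for each $j<3$. Each factor is generic over the extension by the other two, so all three pairs are intertwined. The product is ccc and preserves $\lambda^{<\lambda}=\lambda$.

Next perform a finite-support iteration of length $\lambda+\lambda$, beginning with $\lambda$ Cohen reals. Put $\kappa_4=\lambda$. At the remaining stages use $\LL(\I)$, where $\I$ is one of:
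\begin{enumerate}[label=(\arabic*)]
\item an ideal with fewer than $\mu_0$ generators;
\item $\mathcal A^\perp$, with $|\mathcal A|<\mu_1$;
\item an ideal generated by an almost disjoint family of size less than $\mu_2$;
\item $\I_A$, with $|A|<\kappa_1$;
\item $\I(\K)$, with $\K$ a $j$-separated family of size less than $\kappa_{j+1}$, for some $j\in\{1,2,3\}$.
\end{enumerate}
Choose names so that the trivial condition forces the relevant case. Every family of fewer than $\lambda$ reals appears at an intermediate stage, and the properties involved are absolute. So the usual bookkeeping treats every such family of the final model that yields a proper ideal. Counting names gives $\mathfrak c\leq\lambda$. Dominating reals are added cofinally often, so $\bb=\mathfrak c=\lambda$.

For the lower bounds, identify $\omega$ with $T$. The iterands (1) add pseudointersections, so $\mathfrak p\geq\mu_0$. The iterands (2) and (3) add weak separators, so $\dpp\geq\mu_1$ and $\ap\geq\mu_2$. By Lemma~\ref{lem:coding}, the iterands (4) and (5) give $\q_1\geq\kappa_1$, $\q_2\geq\kappa_2$, $\qU\geq\kappa_3$ and $\q\geq\lambda$. For the last bound, note that sets of reals of size less than $\mathfrak c$ are zero-dimensional.

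For each of the three intertwined pairs, every ideal in (1)--(5) falls under Lemma~\ref{lem:Z}. Proposition~\ref{prop:intertwined} gives $\mathfrak p\leq\mu_0$, $\dpp\leq\mu_1$ and $\ap\leq\mu_2$.

Finally, each iterand in (1)--(5) is $(\kappa_k,k)$-tame for $k=1,2,3$. For (3), use (T2) if $k=1$ and (T1) otherwise. In (5), the family is $k$-separated if $j\geq k$, and has size less than $\kappa_k$ if $j<k$. The other cases are immediate. Proposition~\ref{prop:space} gives $\q_1\leq\kappa_1$, $\qD\leq\kappa_2$ and $\qU\leq\kappa_3$.
\end{proof}

\section{A model with $\q_2<\qD$}\label{sec:delta}

Forcing with $\LL(\I(\K))$ for all small disjoint families $\K$ would increase $\q_2$. We will instead enlarge $\K$ by the compact sets that are covered by its members in other, linked, generic extensions. The $G_\delta$-diagonal ensures that the enlarged family still misses the points to be separated. Throughout this section, $\kappa=\omega_2$.

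\subsection{Doubly separated families}

\begin{definition}
A family $(P_i,K_i)_{i<\kappa}$ of compact subsets of $3^\omega$ is \emph{doubly separated} if:
\begin{itemize}
\item $|P_i|\leq1$ and $P_i\cap K_j=\emptyset$ for all $i,j$, and some $P_i$ is nonempty;
\item the $K_j$ are pairwise disjoint;
\item for $i\neq i'$ there is $n$ such that no $K_j|n$ meets both $P_i|n$ and $P_{i'}|n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:double}
Suppose that $\kappa<\bb$ and that $(\bigcup_iP_i,(K_j)_j)$ has a separator for every doubly separated family. Then $\kappa<\qD$.
\end{lemma}

\begin{proof}
Let $X$ be a second-countable Hausdorff space with a $G_\delta$-diagonal and $|X|\leq\kappa$. We begin as in \cite[Lemma~16]{R}. Choose open covers $\{U_{n,i}:i<\omega\}$ such that any two distinct points share a member of only finitely many of them. As $\kappa<\bb$, for some $g\in\omega^\omega$ the $G_\delta$ sets $X_N=\bigcap_{n\geq N}\bigcup_{i\leq g(n)}U_{n,i}$ cover $X$.

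Code $X_N$ as in the Hausdorff case of Lemma~\ref{lem:coding}, using a base that includes the sets $X_N\cap U_{n,i}$. If $(U,\emptyset)$ is among the first $m$ pairs listed and $a_x|m\in K_y|m$, then $y\in U$ implies $x\in U$. Given $x\neq x'$, take a finite basic cover of $X_N$ with no member containing both points. Choose $m$ beyond the pairs $(U,\emptyset)$ for its members. Then no $K_y|m$ contains both $a_x|m$ and $a_{x'}|m$. Thus, after padding with empty sets, each nonempty subset of $X_N$ gives a doubly separated family. Hence $X_N$ is a $Q$-space.

For $S\subseteq X$, choose $F_\sigma$ sets $S_N\subseteq X$ with $S_N\cap X_N=S\cap X_N$. Then $S=\bigcap_N(S_N\cup(X\setminus X_N))$, and \eqref{eq:collapse} applies.
\end{proof}

\subsection{Frames}

Assume GCH. We construct an iteration of length $\omega_3$. Stage $\alpha<\kappa$ adds a Cohen real $x_\alpha$, in $2^\omega$ for even $\alpha$ and in $3^\omega$ for odd $\alpha$. Let
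\[
E=\{(x,y)\in2^\omega\times3^\omega:\forall n\ y(n)\in\{x(n),2\}\}.
\]
At stage $\xi\geq\kappa$, bookkeeping supplies names $(\dot P_i,\dot K_i)_{i<\kappa}$ for a doubly separated family. Let $y_\xi$ be the tuple consisting of these names, the iteration up to $\xi$, a bijection $\kappa\to\xi$, and $(y_\eta)_{\kappa\leq\eta<\xi}$.

A \emph{$\xi$-model} is an elementary submodel $N\ni y_\xi$ of size $\omega_1$ that is closed under countable sequences. Let $\mathcal C_\xi$ be the set of all $N\cap\xi$ for such $N$. Since $N\cap\kappa$ is an ordinal that determines $N\cap\xi$, the set $\mathcal C_\xi$ is a chain. By CH, every subset of $\xi$ of size $\omega_1$ is contained in one of its members.

A \emph{label} is a set $M\subseteq\omega_3$ such that $M\cap\xi\in\mathcal C_\xi$ for all $\xi\in M\setminus\kappa$. Members of $\mathcal C_\xi$ are labels, and so are initial segments of labels.

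\begin{definition}
For $\delta\geq\kappa$, a \emph{$\delta$-frame} $F$ is a finite tree with directed edges. Each edge carries a label $M\subseteq\delta$ and a finite partial function from the even members of $\kappa\setminus M$ to the odd members of $\kappa\setminus M$.

The \emph{places} of $F$ are the pairs $(v,\eta)$, for vertices $v$ and $\eta<\delta$, modulo the equivalence relation generated by identifying $(u,\eta)$ with $(v,\eta)$ when $\eta$ is in the label of an edge $u\to v$. If the function on this edge sends $\alpha$ to $\beta$, the place $(u,\alpha)$ is \emph{linked} to $(v,\beta)$.

The poset $\PP^F$, ordered coordinatewise, consists of the tuples $r=(r_v)_{v\in F}$ of conditions in $\PP_\delta$ such that:
\begin{itemize}
\item stems at the same place are equal;
\item reals can be assigned to the Cohen places, extending the stems, so that all linked pairs are in $E$.
\end{itemize}
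We write $F|\xi$ for the frame obtained by intersecting all labels with $\xi$.
\end{definition}

While defining the iteration we prove, by induction on $\delta\geq\kappa$:
\begin{quote}
$\Ext^*(\delta)$: for every $\delta$-frame $F$, vertex $w$ and dense open $\mathcal D\subseteq\PP_\delta$, the set $\{r:r_w\in\mathcal D\}$ is dense in $\PP^F$.
\end{quote}

\begin{lemma}
$\Ext^*(\kappa)$ holds, and $\Ext^*$ passes through limit stages.
\end{lemma}

\begin{proof}
The vertices representing a given place form a subtree. Linked places have disjoint subtrees, joined by the edge carrying the link. So no two places of $w$ are linked. Also, an even place is linked to at most one place of $w$, since any such link uses the unique edge leaving its subtree towards $w$.

Given $r$ and $\delta=\kappa$, choose reals as in the definition of $\PP^F$, and choose $n$ above the domains of all stems. At each place of $w$ that is linked or carries a stem, put the first $n$ values of its real into $r_w$. Extend $r_w$ into $\mathcal D$, and copy the new stems wherever the same places are used. To see that this is a condition, extend the stems of $w$ arbitrarily to reals. At the other places keep the first $n$ values. From $n$ on, give the other odd places the value $2$. Each other even place is then constrained by at most one real, so it can be completed too.

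At a limit $\delta$, choose $\xi\in[\kappa,\delta)$ above the supports of $r$. By $\Ext^*(\xi)$, some extension of $r$ has its $w$-coordinate below $q|\xi$ for some $q\leq r_w$ in $\mathcal D$. Attach the tail of $q$ at $w$.
\end{proof}

Assume $\Ext^*$ up to and including $\delta$. A generic $H\subseteq\PP^F$ then induces $V$-generic filters $G_v\subseteq\PP_\delta$. Their generic sequences agree at common places, and linked reals are $E$-related. We record three facts.

\begin{enumerate}[label=(F\arabic*)]
\item Suppose that $N$ is an elementary submodel containing the iteration up to $\delta$, and that $(u,\eta)=(v,\eta)$ for all $\eta\in N\cap\delta$. Then each name in $N$ for a real has the same value under $G_u$ and $G_v$.

Indeed, a condition of an iterand is in its generic filter exactly when the generic sequence obeys it. Maximal antichains in $N$ are subsets of $N$. So, by induction on $\eta\in N\cap(\delta+1)$, the two filters agree on $N\cap\PP_\eta$ and on the $\PP_\eta$-names for reals in $N$.

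\item Consider a statement $L\cap L_1\neq\emptyset$ or $L\subseteq L_1\cup\dots\cup L_m$ about compact sets named at various vertices. Its failure is visible at a finite level. So $r$ forces it exactly when no extension of $r$ has coordinates that decide the relevant sets $L|n$, $L_l|n$ in a way that refutes it. Conditions restrict to subframes, so any extension of $r$ on a larger frame then forces it too.

\item For a generic $G\subseteq\PP_\delta$, call $r\in\PP^F$ \emph{$G$-consistent at $o$} if for each $q\in G$ there is $s\leq r$ with $s_o\leq q$. By the usual quotient construction, this holds exactly when some $V$-generic $H\ni r$, in a further extension, has $G_o=G$.
\end{enumerate}

\begin{lemma}\label{lem:glue}
Assume $\Ext^*$ up to and including $\delta$. Let $F,F'$ be $\delta$-frames whose only common vertex is $o$. If $r\in\PP^F$ and $r'\in\PP^{F'}$ are $G$-consistent at $o$ for the same generic $G$, then they have a common extension in $\PP^{F\cup F'}$. In particular, this holds if $r_o$ forces that $r'$ is $\dot G$-consistent at $o$.
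\end{lemma}

\begin{proof}
We use induction on $\delta$. Take generic $H\ni r$ and $H'\ni r'$ inducing $G$ at $o$. If $\delta=\kappa$, their reals agree at the places of $o$ and satisfy all links. So we may take unions of the stems at common places. At a limit, restrict to a stage above all supports.

Let $\delta=\xi+1$. Choose an initial segment $\tau$ of the $\xi$-th generic sequence of $G$ that extends the stems of $r$ and $r'$ at $(o,\xi)$. There is $s\leq r$ in $H$ such that $s_v|\xi$ forces that $r_v(\xi)$ allows $\tau$, whenever $(v,\xi)=(o,\xi)$. Choose $s'\in H'$ likewise. Both $s|\xi$ and $s'|\xi$ are $G_\xi$-consistent at $o$, so they have a common extension. Attach the old coordinates at $\xi$, lengthen the stems at $(o,\xi)$ to $\tau$, and at $o$ take the pointwise union of the two functions.

For the last assertion, let $G$ be induced by any generic filter containing $r$.
\end{proof}

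\subsection{The ideals}

Suppose that the construction has reached $\xi\geq\kappa$, with $\Ext^*$ established through $\xi$. Let $G\subseteq\PP_\xi$ be generic. In $V[G]$, let $\mathcal L$ consist of the compact sets $\dot L^G$ for which there are
\begin{itemize}
\item a $(\xi+1)$-frame $F$ with a vertex $o$,
\item a finite set $J$ of pairs $(v,j)$ with $(v,\xi)=(o,\xi)$ and $j<\kappa$, and
\item a condition $r\in\PP^{F|\xi}$, $G$-consistent at $o$, that forces $\dot L^{G_o}\subseteq\bigcup_{(v,j)\in J}\dot K_j^{G_v}$.
\end{itemize}
The one-vertex frame shows that every $K_j$ is in $\mathcal L$. The iterand at $\xi$ is $\LL(\I(\mathcal L))$. By the next lemma, this ideal is proper and the iterand adds a separator for $(\bigcup_iP_i,(K_j)_j)$.

\begin{lemma}\label{lem:key}
It is forced that no member of $\mathcal L$ meets any $P_i$.
\end{lemma}

\begin{proof}
Otherwise, by (F3), there are a $(\xi+1)$-frame $F$, vertices with $(u,\xi)=(v,\xi)$, indices $i,j$, and $r\in\PP^{F|\xi}$ forcing
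\begin{equation}\label{eq:bad}
\dot P_i^{G_u}\cap\dot K_j^{G_v}\neq\emptyset.
\end{equation}
We will duplicate one end of this configuration.

\emph{Reduction to a path.} The frame consists of the path from $u$ to $v$ and a subframe $F_x$ attached at each vertex $x$ of the path. In any generic containing $r$, the restriction $r|F_x$ is $G_x$-consistent at $x$. Choose $s\leq r$ such that each $s_x$ forces this. The restriction of $s$ to the path still forces \eqref{eq:bad}. Indeed, by Lemma~\ref{lem:glue}, an extension refuting it at a finite level could be glued to all the $r|F_x$, giving such an extension of $r$.

So assume that $F$ is this path, and replace it by $F|\xi$. Clearly $u\neq v$. All labels now belong to $\mathcal C_\xi$. List them as $M_0\subsetneq\dots\subsetneq M_m$, where $M_l=N_l\cap\xi$ for $\xi$-models $N_l$. Neither $i$ nor $j$ is in $M_0$. Otherwise, by (F1), both sets in \eqref{eq:bad} could be evaluated at the same vertex, where they are disjoint.

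Remove an edge $e$ with label $M_0$. Let $F_0$ be the part containing the tail of $e$, that is, the side with the even ordinals of its links. Let $F_1$ be the other part. Let $z$ be the one of $u,v$ that lies in $F_0$. Write $\dot X_\iota$ for $\dot P_i$ if $z=u$, and for $\dot K_j$ if $z=v$.

\emph{Copies.} Take a countable elementary submodel $W^*$ containing $y_\xi,F,r,i,j$, and put $W=W^*\cap\xi$. A \emph{copy} is an injection $\pi:W\to\xi$ with the following properties. It fixes $W\cap M_0$ pointwise. It preserves the three classes of even ordinals below $\kappa$, odd ordinals below $\kappa$, and ordinals $\geq\kappa$. Finally, for $x\in F_0$ there are conditions $r_x^\pi$ with trace $\sigma_{r_x}\circ\pi^{-1}$ such that:
\begin{quote}
$(\dagger)$ For every $q\leq r_x^\pi$ there is $q'\leq r_x$ with $\sigma_{q'}|W=\sigma_q\circ\pi$. If $x=z$ and $q\Vdash\dot X_{\pi(\iota)}|n=c$, then $q'$ can be chosen to force $\dot X_\iota|n=c$.
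\end{quote}
The identity is a copy.

In $(\dagger)$ we may also require the support of $q'$ to avoid any given finite $S\subseteq\xi\setminus W$. To see this, let $\mathcal T\in W^*$ be the set of traces of extensions of $r_x$ that force the required equation, if any. If $\sigma\in\mathcal T$ and $\sigma\neq\sigma|W$, then $\mathcal T$ contains uncountably many extensions of $\sigma|W$ whose additional domains are nonempty and pairwise disjoint. Otherwise a maximal such family, chosen in $W^*$, would be contained in $W^*$, and $\sigma$ could be added to it. One of these additional domains avoids $W\cup S$.

\emph{Two independent copies.} Enumerate $W$ in type $\omega$, and regard maps on $W$ as countable sequences. The information about $r$ and $\iota$ used in the definition of a copy is then coded by a real. So being a copy is definable from parameters that belong to every $N_l$.

Put $M_{m+1}=\xi$. Call a map on $W$ \emph{extendible} if it is a copy. By downward recursion on $l\leq m$, call a map on $W\cap M_l$ extendible if, for every $S\in[\xi]^{\leq\omega_1}$, it has an extendible extension to $W\cap M_{l+1}$ whose new values avoid $S$. The identity on $W\cap M_l$ is extendible, by downward induction. Indeed, it belongs to $N_l$, so a counterexample $S$ could be chosen in $N_l$. Then $S\subseteq M_l$, and the new values of the identity avoid $S$.

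Start with $\widetilde M_0=M_0$ and with $\pi_0=\pi_1$ the identity on $W\cap M_0$. At step $l$, extend $\pi_0$ to an extendible map on $W\cap M_{l+1}$ with new values outside $\widetilde M_l$. Extend $\pi_1$ likewise, avoiding also the range of $\pi_0$. Choose $\widetilde M_{l+1}\in\mathcal C_\xi$ containing $\widetilde M_l$ and both ranges. We obtain copies $\pi_0,\pi_1$ such that
\[
\pi_0[W]\cap\pi_1[W]=W\cap M_0,\qquad \pi_\varepsilon^{-1}[\widetilde M_l]=W\cap M_l\quad(\varepsilon<2,\ l\leq m).
\]
In particular, $\pi_0(\iota)\neq\pi_1(\iota)$.

\emph{The doubled frame.} Define a $\xi$-frame $\widetilde F$ on the same path. Leave $F_1$ unchanged. Inside $F_0$, replace each label $M_l$ by $\widetilde M_l$, and each link by its images under $\pi_0$ and $\pi_1$. On $e$, keep the label and replace each link $\alpha\mapsto\beta$ by $\pi_0(\alpha)\mapsto\beta$ and $\pi_1(\alpha)\mapsto\beta$. This is still a function, which is why we duplicate the tail side.

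Let $\hat\pi_\varepsilon$ act as $\pi_\varepsilon$ at the vertices of $F_0$ and as the identity at those of $F_1$. It is a well-defined map from the places of $F$ with ordinal in $W$ to places of $\widetilde F$. Distinct places never have the same image, even under the two different maps. The links of $\widetilde F$ are exactly the images of those of $F$. Hence we get a condition $\tilde r\in\PP^{\widetilde F}$ by keeping $r$ on $F_1$ and, at $x\in F_0$, taking a common extension of $r_x^{\pi_0}$ and $r_x^{\pi_1}$ with the union of their traces.

For each $\varepsilon<2$, the condition $\tilde r$ forces \eqref{eq:bad} with $\pi_\varepsilon(\iota)$ in place of the index $\iota$ at $z$. For suppose that $s\leq\tilde r$ refutes this at level $n$. Apply $(\dagger)$ for $\pi_\varepsilon$ to each $s_x$, $x\in F_0$, obtaining $q'_x\leq r_x$. Choose their supports, outside $W$, to be disjoint from each other and from the supports of $s|F_1$. Together with $s|F_1$ they form a condition of $\PP^F$: on $W$, which contains all links, their stems are pulled back from $s$ by $\hat\pi_\varepsilon$. This condition extends $r$ and refutes \eqref{eq:bad}, a contradiction.

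Now take a generic containing $\tilde r$. If $z=v$, the single point of $\dot P_i^{G_u}$ lies in two of the pairwise disjoint sets $\dot K_{j'}^{G_v}$, which is absurd. If $z=u$, then $\dot K_j^{G_v}$ meets both $\dot P_{\pi_0(i)}^{G_u}$ and $\dot P_{\pi_1(i)}^{G_u}$. By (F1), the countable set $\{(n,K_{j'}|n):n<\omega,\ j'<\kappa\}$, which has a name in $N_0$, is the same at $u$ and $v$. This contradicts double separation in $V[G_u]$.
\end{proof}

\begin{lemma}
$\Ext^*(\xi+1)$ holds.
\end{lemma}

\begin{proof}
Fix a $(\xi+1)$-frame $F$, a vertex $w$, a condition $r\in\PP^F$ and a dense open $\mathcal D$. Put $C=\{v:(v,\xi)=(w,\xi)\}$. We may assume that $r_v(\xi)=(\sigma,\dot h_v)$ for all $v\in C$. Let $H\subseteq\PP^{F|\xi}$ be generic with $r|\xi\in H$.

\begin{claim}
If a compact set $L$ coded in $V[G_w]$ is covered by finitely many sets $L_l\in\mathcal L^{G_{v_l}}$ with $v_l\in C$, then $L\in\mathcal L^{G_w}$.
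\end{claim}

Suppose not. For each $l$, fix a name $\dot L_l$, a frame $F_l$ and a condition $r^l$ witnessing $L_l\in\mathcal L^{G_{v_l}}$. Choose $s\in H$ forcing the covering, such that $s_w\Vdash\dot L\notin\dot{\mathcal L}$ and each $s_{v_l}$ forces the consistency of $r^l$. Attach fresh copies of the $F_l$ to $F$ at the vertices $v_l$. Repeated use of Lemma~\ref{lem:glue} gives a common extension $s^+$ of $s$ and all the $r^l$. By (F2), it forces that $\dot L^{G_w}$ is covered by finitely many sets $\dot K_j^{G_v}$ with $(v,\xi)=(w,\xi)$. In any generic containing $s^+$, this very condition witnesses $\dot L^{G_w}\in\mathcal L^{G_w}$. This contradicts the choice of $s_w$ and proves the claim.

Applying the claim to $Y'$, we see that a set $Y\in V[G_w]$ outside $\I(\mathcal L^{G_w})$ is never contained in $\bigcup_{v\in C}\dot h_v^{G_v}(\tau)$. In $V[G_w]$, consider the rank function of the dense set induced by $\mathcal D$. Starting from $\sigma$, we can therefore lower the rank repeatedly while avoiding these unions. We reach some $\tau$ of rank $0$ that is allowed by every $r_v(\xi)^{G_v}$, $v\in C$.

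Choose $q\in\mathcal D$ with $q|\xi\in G_w$ and with stem $\tau$ at $\xi$. Choose $s\leq r|\xi$ in $H$ such that $s_w\leq q|\xi$ and each $s_v$, $v\in C$, forces that $r_v(\xi)$ allows $\tau$. Attach to $s$ the coordinates $r_v(\xi)$, lengthen the stems on $C$ to $\tau$, and at $w$ include the function of $q(\xi)$. This extension of $r$ has its $w$-coordinate in $\mathcal D$.
\end{proof}

\subsection{The final model}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
The recursion is complete, and $\Ext^*(\omega_3)$ holds. As before, $\bb=\mathfrak c=\omega_3$ in the extension, and the bookkeeping treats every doubly separated family. Lemmas~\ref{lem:key} and~\ref{lem:double} give $\qD=\omega_3$.

Let $A$ and $B$ consist of the $x_\alpha$ with even and odd $\alpha<\kappa$, respectively. By genericity, any two of these reals take the values $0$ and $1$ at some common coordinate. So $(A\times B)\cap E=\emptyset$ and $X(E,A,B)$ is Hausdorff. Suppose that $p$ forces \eqref{eq:star} for sets $\dot A_m$.

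Take a countably closed elementary submodel $N$ of size $\omega_1$ that contains $p$, these names, the iteration and the sequence $(y_\xi)_\xi$. Then $N\cap\omega_3$ is a label. Consider the frame with one edge $u\to v$, this label, and one link $\alpha\mapsto\beta$ outside $N$. Take a generic containing $(p,p)$.

For some $m$ we have $x_\alpha^{G_u}\in\dot A_m^{G_u}$. By (F1), the sets $\dot A_m^{G_u}$ and $\dot A_m^{G_v}$ have the same tree of initial segments. Also $(x_\alpha^{G_u},x_\beta^{G_v})\in E$. Hence, for every $n$, some $a\in\dot A_m^{G_v}$ satisfies $(a|n,x_\beta^{G_v}|n)\in E_n$. This contradicts \eqref{eq:star} in $V[G_v]$. So $X(E,A,B)$ is not a $Q$-space, and $\q_2\leq\omega_2$.
\end{proof}

\section{Concluding remarks}

The table shows where each step of \eqref{eq:known} is proved to be consistently strict, together with both orderings of $\ap$ and $\q_1$.

\begin{center}
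\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Consistent inequality}&\textbf{Reference}\\
\midrule
$\mathfrak p<\dpp$&Dow \cite{Dow}\\
$\dpp<\ap$&Brendle \cite{Brendle}\\
$\ap<\q_2$&Rodrigues \cite{R}\\
$\dpp<\ap<\q_1<\q_2$&Theorem~\ref{thm:main}\\
$\dpp<\q_1<\ap<\q_2$&Theorem~\ref{thm:main}\\
$\q_2<\qD$&Theorem~\ref{thm:delta}\\
$\qD<\qU<\q$&Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{center}

We have not combined the two constructions. The proof of Lemma~\ref{lem:key} needs countably closed models of size less than $\kappa$, and it needs the sets $N\cap\xi$ to form a chain. This is why Theorem~\ref{thm:delta} uses $\omega_2$ and $\omega_3$.

\begin{prob}\hfill
\begin{enumerate}[label=(\arabic*)]
\item Can all eight cardinals in \eqref{eq:known} be distinct in one model?
\item Is $\q_2=\omega_1<\qD$ consistent?
\item Does Theorem~\ref{thm:add} hold for $\q_2$?
\end{enumerate}
\end{prob}

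The analogue of (3) for $\q$ is a question of Miller; see \cite{BMZ}.

\end{document}
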